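# A short proof that Connes embedding is equivalent to computability of universal theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldbring and Hart proved that the Connes embedding problem has a positive answer if and only if every type II₁ von Neumann algebra has a computable universal theory. Their proof rests on the completeness theorem for continuous logic and a recursive axiomatization of II₁ factors. We replace both by one explicit penalty function and the nested intersection property of compact sets. The converse reduces to a linear identity. Only textbook functional analysis is assumed.

## 1. Introduction

### The theorem

A *tracial algebra* is a von Neumann algebra $A$ with a specified faithful normal tracial state $\tau$. Embeddings preserve the trace. A *type II₁ algebra* is a tracial algebra of type II₁; it need not be a factor or be separable. Let $\mathcal R$ be the hyperfinite II₁ factor. *CEP* is the assertion that every separable II₁ factor embeds into an ultrapower of $\mathcal R$.

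Let $D\subset\mathbb C$ be the closed unit disc. A *universal sentence* $\sigma$ is given by words $w_1,\dots,w_m$ in the letters $x_1,x_1^*,x_2,x_2^*,\dots$ and a continuous function $f:D^m\to\mathbb R$. Its value in $A$ is
$$\sigma^A=\sup\big\{f\big(\tau(w_1(a)),\dots,\tau(w_m(a))\big): a_i\in A,\ \|a_i\|\le1\big\}.$$
As input to an algorithm, $f$ is given by a program that approximates its values at rational points and supplies a modulus of uniform continuity. For complex data, "rational" means over $\mathbb Q(i)$.

The universal theory of $A$ is *computable* if some algorithm, given $\sigma$ and a dyadic $\varepsilon>0$, returns an interval that contains $\sigma^A$, has dyadic endpoints and has length at most $\varepsilon$.

**Theorem.** *The following are equivalent.*

1. *CEP.*
2. *A single algorithm computes the universal theory of every type II₁ algebra.*
3. *Every type II₁ algebra has a computable universal theory.*
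4. *For every separable type II₁ algebra $A$ and every rational $*$-polynomial $p$, the real number $\sup_{\|a_i\|\le1}\operatorname{Re}\tau(p(a))$ is computable.*

The equivalence (1)⇔(3) is the main theorem of Goldbring and Hart [GH1], and (2) is implicit in their proof. Condition (4) is a small sharpening. Replacing $f$ by $-f$ gives the version for existential theories.

The effectively coded universal sentences of [GH1, GH2] convert mechanically to the form above: expand polynomials into words and write $\|p\|_2=|\tau(p^*p)|^{1/2}$. Conversely, after rescaling $p$, the sentences in (4) are suprema of basic formulas of [GH1]. So the theorem does not depend on the choice of computable connectives.

### Previous proofs

The simplest proof I know in the literature is that of [GH1], in the form given in [G, §7.4]. Lower bounds for $\sigma^A$ come from a search through matrices. Upper bounds come from a search through formal proofs. That search needs the axiomatization of II₁ factors [FHS], the fact that it is recursive, and the proof system and completeness theorem for continuous logic [BP]. The later papers [GH2, AM] obtain their upper bounds in the same way. For the converse, [GH1] varies the trace on a direct sum and uses continuity of the value of a nonlinear sentence.

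Upper bounds are also available from semidefinite hierarchies in the style of [NPA]. Klep, Magron and Volčič [KMV] treat polynomial $f$, using a Positivstellensatz for trace polynomials built on the Kadison–Dubois theorem. Together with effective polynomial approximation, this gives another route to (1)⇒(3).

CEP is now known to be false [JNVWY] (see also [ALT]), and so is (3) [GH2]. This implies the equivalence, but through much deeper results. None of them is used here.

### What is new

The contribution is the proof. Its upper bounds are the numbers
$$u_k=\max_z\Big(f\big(z(w_1),\dots,z(w_m)\big)-k\sum_{j\le k}\big(|z(q_j)|-\operatorname{Re}z(q_j)\big)\Big),$$
where $q_1,q_2,\dots$ is an explicit list of polynomials and the finitely many variables $z(w)$ that occur range freely over $D$. A grid search computes $u_k$, and a one-paragraph compactness argument proves convergence for every continuous $f$.

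No axiomatization, proof system, completeness theorem, Positivstellensatz or semidefinite program is needed. In the converse I keep the direct sum of [GH1], but choose a linear sentence, so that an exact formula replaces the continuity argument.

The individual tools are classical. Penalty functions go back to Courant [C]. Related outer approximations appear in [BCLV] for invariant random subgroups and in [E] for trace spaces. The moment and convexity viewpoint on CEP, including linear separation, appears in [R, H, KS].

Section 2 is standard background, whose substance the earlier proof also needs. It is proved here so that no work is hidden in citations. The proof of the theorem is Section 3.

## 2. Standard facts about laws

Let $W$ be the countable set of words in $x_1,x_1^*,x_2,x_2^*,\dots$, including the empty word $1$. Put
$$\Omega=\{z\in D^W: z(1)=1\}.$$
This is a compact, metrizable, convex subset of $\mathbb C^W$ with the product topology. Extend each $z\in\Omega$ linearly to $*$-polynomials.

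The *law* of a sequence $a=(a_1,a_2,\dots)$ of contractions in a tracial algebra is the point $w\mapsto\tau(w(a))$ of $\Omega$. A *matrix law* is the law of a sequence in some $M_{2^d}(\mathbb C)$. Let

- $K$ be the set of all laws;
- $L$ be the closure of the set of matrix laws.

Fix an effective list $q_1,q_2,\dots$ of all the polynomials
$$p^*p,\qquad p^*(1-x_i^*x_i)p,\qquad pr-rp,$$
where $p,r$ are rational $*$-polynomials and $i\ge1$.

**Lemma 1 (GNS).** *A point $z\in\Omega$ lies in $K$ if and only if $z(q_j)\in[0,\infty)$ for all $j$. In particular, $K$ is compact and convex, and $L\subseteq K$.*

*Proof.* Laws clearly satisfy the conditions. Suppose $z$ satisfies them. By continuity in the coefficients, they hold for all complex $p,r$. Exchanging $p$ and $r$ gives $z(pr)=z(rp)$.

The form $\langle p,r\rangle=z(r^*p)$ is positive semidefinite, and its seminorm satisfies $\|x_ip\|\le\|p\|$. Also
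$$\|x_i^*p\|^2=\langle x_ix_i^*p,p\rangle\le\|x_i^*p\|\,\|p\|.$$
So left multiplication by $x_i$ and $x_i^*$ defines mutually adjoint contractions $a_i,a_i^*$ on the associated Hilbert space. Let $A$ be the von Neumann algebra they generate, and let $\xi$ be the class of $1$.

The normal state $\tau(b)=\langle b\xi,\xi\rangle$ satisfies $\tau(p(a))=z(p)$. It is tracial because the operators $p(a)$ are weakly dense in $A$. It is faithful: if $b\xi=0$, then $\|bc\xi\|^2=\tau(cc^*b^*b)=0$ for all $c\in A$, so $b=0$. ∎

**Lemma 2 (microstates).**

(a) *$L$ is convex.*

(b) *A tracial algebra generated by a sequence $a$ of contractions embeds into an ultrapower of $\mathcal R$ if and only if the law of $a$ lies in $L$.*

(c) *CEP implies $K=L$.*

*Proof.* (a) Any two matrix laws can be realized in the same size $2^d$. Their average is the law of the block sum. So the closed set $L$ is closed under midpoints, and hence is convex.

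(b) By Kaplansky's density theorem, contractions in $\mathcal R$ are $\|\cdot\|_2$-limits of contractions in the subalgebras $M_{2^d}(\mathbb C)$. So laws of sequences in $\mathcal R$ lie in $L$. Contractions in an ultrapower lift to families of contractions in $\mathcal R$. Their laws are therefore ultralimits of points of $L$, and lie in $L$.

Conversely, suppose the laws of matrix sequences $a^{(n)}$ converge to the law of $a$. Regard each $a^{(n)}$ as lying in $\mathcal R$, and let $\omega$ be a free ultrafilter on $\mathbb N$. The sequence $b_i=(a_i^{(n)})_n\in\mathcal R^\omega$ has the same law as $a$. By uniqueness of the GNS representation, $a_i\mapsto b_i$ extends to an embedding.

(c) By (a) and the Krein–Milman theorem, it suffices to show that each extreme point $z$ of $K$ lies in $L$. Let $z$ be the law of $a$, and let $A$ be the algebra generated by $a$.

Suppose $e\ne0,1$ is a central projection of $A$. Then $z$ is a proper convex combination of the laws of $ea$ in $eA$ and of $(1-e)a$ in $(1-e)A$, with normalized traces. Extremality gives $\tau(eb)=\tau(e)\tau(b)$ for every polynomial $b$ in $a$, and hence for every $b\in A$. Taking $b=e$ contradicts $0<\tau(e)<1$.

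So $A$ is a factor, and it embeds into the separable II₁ factor $A\mathbin{\bar\otimes}\mathcal R$. By CEP and (b), $z\in L$. ∎

## 3. Proof of the theorem

The implications (2)⇒(3)⇒(4) are immediate.

### (1)⇒(2)

List all finite tuples of rational $2^d\times2^d$ matrices of norm less than $1$, for all $d$. The norm condition is decidable: test whether the leading principal minors of $1-a^*a$ are positive. Pad the tuples with zeros. Their laws $z_1,z_2,\dots$ form a computable dense sequence in $L$.

Given $\sigma$, define continuous functions on $\Omega$ by
$$F(z)=f\big(z(w_1),\dots,z(w_m)\big),\qquad F_k(z)=F(z)-k\sum_{j\le k}\big(|z(q_j)|-\operatorname{Re}z(q_j)\big),$$
and put
$$\ell_k=\max_{j\le k}F(z_j),\qquad u_k=\max_\Omega F_k .$$

Both numbers can be computed to any precision from $\sigma$ and $k$. For $\ell_k$ this is clear. The function $F_k$ depends on finitely many coordinates, and its $j$-th summand is Lipschitz with constant twice the sum of the moduli of the coefficients of $q_j$. So $F_k$ has a known modulus of continuity, and $u_k$ is found by evaluating it on a fine rational grid in a finite product of discs.

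For $c\in\mathbb C$, the number $|c|-\operatorname{Re}c$ is nonnegative and vanishes exactly when $c\in[0,\infty)$. Lemma 1 therefore gives
$$F_1\ge F_2\ge\cdots,\qquad F_k=F\ \text{ on }K,\qquad F_k\to-\infty\ \text{ pointwise off }K. \tag{i}$$

Let $A$ be any type II₁ algebra. By repeatedly halving the identity, $A$ contains a unital copy of each $M_{2^d}(\mathbb C)$, on which $\tau$ must be the normalized trace. So every $z_j$ is the law of a sequence in $A$. Every law of a sequence in $A$ lies in $K$, where $F=F_k$. Hence
$$\ell_k\le\sigma^A\le u_k. \tag{ii}$$

Now let $s>\max_KF$. By (i), the compact sets $\{z\in\Omega:F_k(z)\ge s\}$ decrease and have empty intersection. So they are eventually empty, which means that eventually $u_k<s$. Since $u_k\ge\max_KF$, and since the $z_j$ are dense in $L$,
$$u_k\to\max_KF,\qquad \ell_k\to\max_LF. \tag{iii}$$

The algorithm is as follows. For $k=1,2,\dots$, compute dyadic numbers
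$$\alpha_k\in(\ell_k-1/k,\ \ell_k),\qquad \beta_k\in(u_k,\ u_k+1/k),$$
and return $[\alpha_k,\beta_k]$ as soon as $\beta_k-\alpha_k<\varepsilon$.

By (ii), any returned interval contains $\sigma^A$ for every type II₁ algebra $A$. Under CEP we have $K=L$ by Lemma 2(c), so the algorithm halts by (iii).

### (4)⇒(1)

Suppose a separable II₁ factor $M$ embeds into no ultrapower of $\mathcal R$. Let $z$ be the law of a sequence of contractions generating $M$. By Lemma 2(a) and (b), $z$ lies outside the compact convex set $L$.

The continuous linear functionals on $\mathbb C^W$ are the evaluations at $*$-polynomials. So the Hahn–Banach theorem gives a $*$-polynomial $p$ with
$$\max_{y\in L}\operatorname{Re}y(p)<\operatorname{Re}z(p).$$
All coordinates on $\Omega$ are bounded by $1$, so the inequality survives a small change in the coefficients of $p$. We may therefore take $p$ rational.

Let $\sigma$ be the sentence $\sup_x\operatorname{Re}\tau(p(x))$. Laws of sequences in $\mathcal R$ lie in $L$, so $\sigma^{\mathcal R}<\sigma^M$.

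For $0<t<1$, let $A_t$ be $\mathcal R\oplus M$ with the trace $(1-t)\tau_{\mathcal R}+t\tau_M$. This is a separable type II₁ algebra. A contraction in $A_t$ is a pair of contractions chosen independently in the two summands, so
$$\sigma^{A_t}=(1-t)\,\sigma^{\mathcal R}+t\,\sigma^M .$$
These values fill a nonempty open interval. Only countably many real numbers are computable, so (4) fails. ∎

**Remark.** Although CEP is false, both halves of the proof have unconditional content. Statements (i)–(iii) do not use CEP. They give computable upper bounds converging to the largest value of any universal sentence over all tracial algebras. The second half shows that each non-embeddable separable II₁ factor yields a single linear sentence with continuum many values on type II₁ algebras. This recovers the proposition in Section 4 of the arXiv version of [GH1].
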